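\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\tilde O}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact tight-binding Monte Carlo at sublinear cost per move
without an electronic gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that reproduces the Metropolis chain of a
tight-binding model exactly, at zero electronic temperature and fixed
electron number, with no assumption of a gap or of localization. In
equilibrium, a whole sweep of order $N$ single-atom moves costs, up to
logarithms, what sparse direct methods spend on one total energy. This
is $N^2$ operations in three dimensions and $N^{3/2}$ in two with
ordinary matrix algebra, or $N^{1.59}$ and $N^{1.19}$ with fast matrix
multiplication. The last two bounds become $N^{1.92}$ and $N^{1.69}$ for
an arbitrary start. If the states near the Fermi level are localized, an
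exact variant needs only $N$ times logarithms. All bounds are derived
analytically.
\end{abstract}

\maketitle

Local Monte Carlo (MC) moves are a flexible way to explore the structure
of a disordered material, but with a tight-binding energy every move
shifts all the electronic levels. Biswas, Barkema, Mousseau and van der
Weg~\cite{biswas} eased this burden by making a block of moves with
local energy estimates and then correcting the block with one
diagonalization. Their sampling is exact, but each block costs $O(N^3)$
for $N$ atoms, and the quality of the estimates limits its length.

Later methods were developed mostly for electrons coupled to classical
spins. Truncated expansions and traveling clusters~\cite{trunc} reach
order $N$ per sweep but sample an approximate weight. The Green function
method~\cite{weisse} avoids spatial truncation, at finite energy
resolution, and low-rank updating of the spectrum~\cite{alvarez} is
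exact. Both spend at least order $N$ per move, and the latter reaches
$N\log N$ only in the best case~\cite{weisse}. In a metal even one
accurate energy is expensive: pole expansion with selected
inversion~\cite{pexsi} needs order $N^2$ operations in three dimensions
and $N^{3/2}$ in two.

This Letter shows that an entire sweep of exact Metropolis moves can be
had at the price of that one energy, up to logarithms. To our knowledge
it gives the first exact scheme with a sublinear cost per move that
needs neither a gap nor thermal smearing. We state the result and the
core of the algorithm, then supply the electronic calculations on which
it rests, and finally bound its cost and treat localized states.

Several ingredients are known. Deciding a move from error bounds is the
squeeze method~\cite{squeeze}. Nested dissection~\cite{nd} has been used
to sample determinantal weights~\cite{dbwilson}, to eliminate the
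exterior of a region~\cite{find} and to reduce
eigenproblems~\cite{amls}. Logarithmic energy shells, with Krylov spaces
inside them, come from impurity theory~\cite{nrg,shells}. What is added
here is a compression that remains accurate as the atoms move, together
with a way to follow the Fermi level, which is a global quantity,
through the whole sweep.

Our task is to sample atomic positions $X$ from the Boltzmann
distribution
\begin{equation}
\pi(X)\propto e^{-\beta E(X)},\quad E=E_b+E_r,\quad
E_b=\sum_{j=1}^{n}\lambda_j .
\end{equation}
Here $\lambda_1\le\dots\le\lambda_M$ are the eigenvalues of a
finite-range Hamiltonian $H(X)$ in an orthonormal basis of $M=O(N)$ spin
orbitals, $0<n<M$ is the number of electrons, and $E_r$ is a
finite-range repulsion, as in Ref.~\cite{kwon}. We include a hard core
and choose the unit of energy so that $\|H\|\le1/2$.

The periodic box is a cube ($d=3$) or a square slab of bounded thickness
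($d=2$). It is cut into $L^d$ cells of bounded width, with $L$ a power
of two and $L^d$ of order $N$. For a set $B$ of cells, $B^+$ denotes $B$
together with all cells touching it. The cells are wide enough that $H$
couples only equal or touching cells, and that moving an atom inside
cell $c$ alters only matrix elements among the orbitals of $c^+$. A cell
holds boundedly many orbitals, so a move changes $H$ by a matrix of rank
at most a constant $r$. The changes of $H$ and $E_r$ take $O(1)$
operations to evaluate.

A trial in cell $c$ is skipped with a fixed probability $q\in(0,1)$,
which may be small. Otherwise a uniformly chosen atom of $c$, if there
is one, receives a symmetrically distributed displacement. The move is
accepted if the atom stays in $c$ and
\begin{equation}
\delta E\le\zeta ,
\label{metro}
\end{equation}
where $\zeta$ is a fresh exponential variable of mean $1/\beta$. This is
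the Metropolis rule, and each trial obeys detailed balance. Halving the
box repeatedly along every axis gives dyadic cubes of side
$\ell=L,L/2,\dots,1$ cells. A sweep makes a fixed number $m$ of trials
per cell, in an order that finishes each dyadic cube before leaving it.
The grid is shifted at random between sweeps so that atoms can
diffuse~\cite{anderson}.

We count arithmetic operations on real numbers. Let $D\times D$ matrices
be multiplied in $O(D^\omega)$ operations, with $2<\omega\le3$. Ordinary
algebra has $\omega=3$, and $\omega=2.372$ is attainable~\cite{alman}.
Put $\alpha=\omega(d-1)/d$. For a run of $S$ sweeps, $\tO$ hides powers
of $\log[NS(1+\beta)]$ and constants that depend on $q$, $m$ and the
number of orbitals per cell. The main result is the following.

\emph{The algorithm below generates exactly the trajectory defined by
Eq.~(\ref{metro}). If the initial distribution is at most
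$e^{\Delta}\pi$, its expected cost per sweep, averaged over the run, is}
\begin{equation}
\tO\Bigl(N^{\alpha}\Bigl[1+\sqrt{\Delta/(S N^{1-2/d})}\,\Bigr]\Bigr).
\label{main}
\end{equation}
\emph{In equilibrium this is $\tO(N^\alpha)$. From any configuration
whatever, the expected cost of a sweep is}
\begin{equation}
\tO\bigl(N^{\alpha+1/d}\bigr).
\label{worst}
\end{equation}
Table~\ref{tab} lists the exponents. They hold for metals, and even for
a flat band at the Fermi level.

\begin{table}[b]
\caption{Upper bounds on the cost of a sweep, omitting logarithms. The
cost per move is smaller by a factor $N$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & Equilibrium & Any start\\ \hline
$d=3$, $\omega=3$     & $N^{2}$    & $N^{7/3}$\\
$d=3$, $\omega=2.372$ & $N^{1.59}$ & $N^{1.92}$\\
$d=2$, $\omega=3$     & $N^{3/2}$  & $N^{2}$\\
$d=2$, $\omega=2.372$ & $N^{1.19}$ & $N^{1.69}$
\end{tabular}
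\end{ruledtabular}
\end{table}

Exact decisions do not require exact energies. Suppose that $\delta E$
is known to within $\epsilon=N^{-4}/(1+\beta)$. If the estimate differs
from $\zeta$ by more than $\epsilon$, it settles Eq.~(\ref{metro}).
Otherwise we compute $\delta E$ from the two full spectra, halving the
error until the comparison is settled. The density of $\zeta$ is at most
$\beta$, so stage $j$ is reached with probability
$O(\beta\epsilon2^{-j})$. It costs $\tO(N^3)$ times a power of $j$. This
safeguard therefore adds only $\tO(1)$ to the expected cost of a sweep,
and it remains to compute each band energy to within $\epsilon/2$.

For this we use the grand potential
\begin{equation}
\Omega(\mu)=\sum_j\min(\lambda_j-\mu,0)
=\min_{0\le\rho\le1}\tr[(H-\mu)\rho].
\label{omega}
\end{equation}
The function $g(\mu)=\Omega(\mu)+n\mu$ is concave, with slope at most
$M$ in modulus. Its maximum is $E_b$, attained on
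$[\lambda_n,\lambda_{n+1}]$. Divide $[-1,1]$ into bins by the points
$\mu_k=k\eta$, with $1/\eta=\lceil4M/\epsilon\rceil$, and define
\begin{equation}
\nu_k=[\Omega(\mu_k)-\Omega(\mu_{k+1})]/\eta .
\label{nu}
\end{equation}
This is the number of levels below $\mu$, averaged over bin $k$. By
eigenvalue interlacing, one move changes it by at most $r$.

A \emph{window} is a pair of bins $k<l$, and its \emph{margin} is
$\min(n-\nu_k,\nu_l-n)$. Since
$g(\mu_{k+1})-g(\mu_k)=\eta(n-\nu_k)$, a nonnegative margin guarantees
that the largest grid value of $g$ occurs among
$\mu_k,\dots,\mu_{l+1}$. That value is within $M\eta$ of $E_b$. The
first and last bins of $[-1,1]$ always have $\nu=0$ and $\nu=M$. They
can never violate this condition, and we assign them the formal values
$-\infty$ and $+\infty$.

The algorithm works with \emph{environments}. An environment for a cube
$B$ of side $\ell$ and a window $(k,l)$ represents everything outside
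$B^+$ by $\tO(\ell^{d-1})$ states. It stays valid as long as only atoms
in $B$ move. We show below that it supports three operations on the
current (or trial) configuration, each of cost
$\tO(\ell^{(d-1)\omega})$:

(A) For $k\le j\le l$, find $\tilde\nu_j$ with
$|\tilde\nu_j-\nu_j|\le1$. The two formal values need no calculation.

(B) Build an environment for a subcube of side $\ell/2$ and a window
$k\le k'<l'\le l$, provided that $l'\le k'+2$ or
$\nu_{l'-1}-\nu_{k'+1}=O(\ell^{d-1})$.

(C) If $\ell=1$ and the margin is nonnegative, find $E_b$ to within
$2M\eta\le\epsilon/2$.

A sweep is a recursion over cubes. Put $K_\ell=8rm\,\ell^{d-1}$. The
first call receives the whole box, an empty environment and the widest
window, whose margin is infinite. A call on a single cell makes its $m$
trials using (C). A call on a larger cube sets $K=K_{\ell/2}$ and
repeats the following steps until all its cells have been visited.

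(1) Estimate the margin with (A). If the estimate is below $K$, the call
\emph{expires}: it returns to its caller, keeping the moves made so far.

(2) Otherwise find $k\le k'<l'\le l$ such that
\begin{equation}
\tilde\nu_{k'}\le n-K<\tilde\nu_{k'+1},\quad
\tilde\nu_{l'-1}<n+K\le\tilde\nu_{l'} .
\label{bisect}
\end{equation}
Bisection on $[k,l]$ and then on $[k',l]$ does this with
$O(\log\eta^{-1})$ uses of (A). It needs only the inequalities at the
end points, so the estimates need not be monotone.

(3) Take the subcube containing the next unvisited cell, build its
environment for $(k',l')$ with (B), and call it.

Equation~(\ref{bisect}) gives $\nu_{l'-1}-\nu_{k'+1}\le2K+2$, so (B)
applies. It also shows that a call of side $\ell$ starts with margin at
least $K_\ell-1$. In a single cell the margin can fall by at most $rm$,
so (C) applies to all the configurations needed there. A larger call can
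expire only when its margin is below $K_{\ell/2}+1\le K_\ell/2+1$. Hence
\begin{equation}
\text{expiry requires $\nu_k$ or $\nu_l$ to drift by }K_\ell/4
\label{expire}
\end{equation}
or more during the call. In particular every call makes at least one
trial. The sweep thus terminates, and all its decisions are exact.

We now construct the environments. A \emph{reduced model} is obtained by
freezing some states as occupied and others as empty. If $h$ is the
Hamiltonian on the remaining active states, its grand potential is
\begin{equation}
\tilde\Omega(\mu)=e_f-n_f\mu+\min_{0\le\rho\le1}\tr[(h-\mu)\rho],
\end{equation}
where $n_f$ is the number of frozen occupied states and $e_f$ is the sum
of their energy expectations. Freezing restricts the minimum in
Eq.~(\ref{omega}). It can therefore only raise $\tilde\Omega$, at every
$\mu$.

States are frozen within \emph{patches}, which are disjoint sets of
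cells. The surface of a patch consists of the $s$ orbitals in those of
its cells that touch a cell outside it. For each patch we store its
contributions to $n_f$ and $e_f$, its $D\times D$ diagonal block $A$ of
$h$, and the $s\times D$ matrix $T$ of amplitudes of its active basis
states on the surface. Two patches are coupled by
$T_1^\dagger H_{12}T_2$, where $H_{12}$ is the block of $H$ between
their surfaces, so they can be merged without error. All couplings into
a patch have their range in that of $T^\dagger$.

To \emph{compress} a patch, choose a protected interval
$I=[a,b]\subset[-1,1]$, possibly a single point, and a tolerance $\tau$.
In $\tO(D^\omega)$ operations one can find the exact eigendecomposition
of a Hermitian matrix within $\tau$ of $A$~\cite{solver}. We replace $A$
by that matrix. Its $w_A$ eigenvectors with eigenvalues in $(a,b)$ stay
active. The others are sorted into lower and upper shells according to
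their distance from $I$, in the ranges $[0,\tau]$, $(\tau,2\tau]$,
$(2\tau,4\tau]$, and so on. If $a=b$, an eigenvalue at that point counts
as lower.

Let $\Pi_\sigma$ project on shell $\sigma$, and let
$p=\lceil\log_3\tau^{-1}\rceil$. By a QR factorization we find a
subspace of the shell, of dimension at most $ps$, that contains the
columns of
\begin{equation}
\Pi_\sigma T^\dagger,\ A\Pi_\sigma T^\dagger,\ \dots,\
A^{p-1}\Pi_\sigma T^\dagger .
\label{krylov}
\end{equation}
This subspace stays active. Its orthogonal complement in the shell is
frozen, as occupied in a lower shell and as empty in an upper one. The
compression costs $\tO((D+s)^\omega)$ and leaves
\begin{equation}
D'\le w_A+O(s\log^2\tau^{-1})
\label{dim}
\end{equation}
active states.

\emph{Whatever the rest of the model is, provided $\|h\|\le1-2\tau$, the
compression changes $\tilde\Omega(\mu)$ by at least $-M\tau$ for every
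$\mu$, and by at most $6M\tau$ for $\mu\in I$.}

Replacing $A$ changes $\tilde\Omega$ by at most $M\tau$ in modulus,
which proves the lower bound. For the upper bound fix $\mu\in I$. For
the purpose of the proof, move the eigenvalues of the two innermost
shells onto $a$ and $b$. This changes the grand potentials before and
after freezing by at most $M\tau$ each. The frozen states of these two
shells are orthogonal to the range of $T^\dagger$. They are now
eigenvectors of $h$, with eigenvalue $a\le\mu$ or $b\ge\mu$, so freezing
them costs nothing. Remove them.

Let $\psi$ be a normalized eigenvector of the remaining $h$ with
eigenvalue $\lambda\ge\mu$, and let $\sigma$ be one of the other lower
shells, with central energy $x$. The choice of shells gives
$\|(A-x)\Pi_\sigma\|\le(\lambda-x)/3$. Projecting the eigenvalue
equation gives
\begin{equation}
\Pi_\sigma\psi=\Pi_\sigma T^\dagger v+
\frac{A-x}{\lambda-x}\,\Pi_\sigma\psi
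\end{equation}
for some vector $v$. Iterating $p$ times expresses $\Pi_\sigma\psi$ as a
vector in the span of (\ref{krylov}) plus a remainder of norm at most
$3^{-p}\|\Pi_\sigma\psi\|$. Let $\Pi_{\rm o}$, $\Pi_{\rm e}$ and
$\Pi_{\rm a}$ project on the states to be frozen as occupied, frozen as
empty, and left active. Summing squares over the shells gives
$\|\Pi_{\rm o}\psi\|\le\tau$. In the same way
$\|\Pi_{\rm e}\psi\|\le\tau$ when $\lambda<\mu$.

Now let $\rho$ project on the eigenvectors with $\lambda<\mu$. The
matrix $\rho'=\Pi_{\rm o}+\Pi_{\rm a}\rho\Pi_{\rm a}$ is admissible
after freezing. The Hermitian matrix $\rho'-\rho$ has a vanishing active
block, and its frozen rows are $\Pi_{\rm o}(1-\rho)$ and
$-\Pi_{\rm e}\rho$. Its Frobenius norm is thus at most $\sqrt{2M}\tau$,
while that of $h-\mu$ is at most $2\sqrt M$. Hence
$\tr[(h-\mu)(\rho'-\rho)]\le3M\tau$. The errors add up to $6M\tau$, as
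claimed.

Every model below descends from $H$ through at most $n_c=O(N)$
compressions, counting a final diagonalization as one. We take
$\tau=\eta/(12Mn_c)$. The norm of $h$ then stays below
$1/2+n_c\tau\le1-2\tau$. If all the protected intervals in the history
of a model contain $I$, summing the errors gives
\begin{equation}
\begin{aligned}
\tilde\Omega(\mu)&\ge\Omega(\mu)-\eta/2 &&\text{for all }\mu,\\
\tilde\Omega(\mu)&\le\Omega(\mu)+\eta/2 &&\text{for }\mu\in I .
\end{aligned}
\label{err}
\end{equation}
A compression uses no matrix element outside its own patch.
Equation~(\ref{err}) therefore survives any number of moves that leave
the blocks of the compressed patches unchanged.

The validity of the lower bound outside $I$ prevents spurious levels
from accumulating inside it. Let $I=[\mu_i,\mu_j]$. The function
$-d\tilde\Omega/d\mu$ is $n_f$ plus the number of levels of $h$ below
$\mu$. By Eq.~(\ref{err}), its average is at most $\nu_j+1$ over bin $j$
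and at least $\nu_{i-1}-1$ over bin $i-1$. So every such model has at
most
\begin{equation}
w=\nu_j-\nu_{i-1}+2
\label{count}
\end{equation}
levels in the interior of $I$. For a single point we may take $w=0$.

We cover the grid points of a window $(k,l)$ by five pieces: the four
points $\mu_k,\mu_{k+1},\mu_l,\mu_{l+1}$, and the core
$[\mu_{k+2},\mu_{l-1}]$, which is omitted if $l\le k+2$. Separating the
points from the core makes large degeneracies at the edges of the window
harmless. An environment consists of one compressed patch for each
piece, covering all cells outside $B^+$ and protecting that piece. Moves
in $B$ leave these patches valid. Each piece of a smaller window lies
within a piece of the larger one.

Operations (A) and (B) use one routine. Let $I$ lie within one of the
five pieces. Let $Y$ be either $B^+$ or $B^+\setminus B'^+$, with $B'$ a
subcube. Starting from the current matrix elements, run through the
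dyadic cubes $Q$ of side $\ell'=1,2,\dots,\ell$. Form the patch
$Q\cap Y$ by merging those of the previous generation, and compress it
with respect to $I$. Finally merge the last $O(1)$ patches with the
stored exterior patch and compress once more. This takes $O(\ell^d)$
compressions. Summing over a chain of nested cubes confirms that
$n_c=O(N)$.

To bound the cost, note that generation $\ell'$ has
$O((\ell/\ell')^d)$ patches. Their surfaces lie along the faces of $Q$,
$B^+$ and $B'^+$, so each has at most $s=O(\ell'^{d-1})$ orbitals. Let
$w_Q$ be the value of $w_A$ for patch $Q$, and put
$x_Q=\max(w_Q-2s,0)$. Consider the model of the entire box in which
these patches have been diagonalized but not yet frozen. Decoupling one
patch is a perturbation of rank at most $2s$, and adds at most $2s$
levels to any interval. Decoupling all those with $x_Q>0$ shows that
\begin{equation}
\sum_Q x_Q\le w .
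\end{equation}
By Eq.~(\ref{dim}), patch $Q$ retains $x_Q+\tO(s)$ states. Since
$(d-1)\omega\ge d$, forming the next generation costs
\begin{equation}
\tO\Bigl(\sum_Q(x_Q+s)^\omega\Bigr)
=\tO\bigl(w^\omega+\ell^{(d-1)\omega}\bigr).
\end{equation}
The first generation and the final merger obey the same bound. The final
patch has $s=O(\ell^{d-1})$ and $w_A\le w+2s$, so it retains
$w+O(\ell^{d-1}\log^2\tau^{-1})$ states. Thus the logarithms do not
compound down the recursion.

For (A), run the routine with $Y=B^+$, once for $I=\{\mu_j\}$ and once
for $I=\{\mu_{j+1}\}$, and diagonalize the results.
Equations~(\ref{nu}) and (\ref{err}) give $\nu_j$ to within 1. For (B),
run it with $Y=B^+\setminus B'^+$ for each new piece. On the new core,
Eq.~(\ref{count}) gives $w=\nu_{l'-1}-\nu_{k'+1}+2=O(\ell^{d-1})$. For
(C), merge each exterior patch with the $O(1)$ orbitals of $B^+$,
diagonalize, and maximize the piecewise linear function
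$\tilde\Omega+n\mu$ over the corresponding piece. The largest value
found is within $M\eta+\eta/2$ of $E_b$. This establishes all three
operations.

The efficiency now depends only on how often calls expire. Each pass
through steps (1)--(3) either launches a call or ends one, and we charge
its cost to that call. Each dyadic cube is completed once per sweep. If
$J_\ell$ calls of side $\ell$ expire during the $t=SmL^d$ trials of the
run, the total cost is
\begin{equation}
\tO\Bigl(\sum_\ell\bigl[S(L/\ell)^d+J_\ell\bigr]
\ell^{(d-1)\omega}\Bigr).
\label{total}
\end{equation}
Calls of equal side do not overlap in time. By Eq.~(\ref{expire}), one
that expires has made at least $K_\ell/4r$ trials. Hence
$J_\ell\le4rt/K_\ell$, which proves Eq.~(\ref{worst}).

In equilibrium the level counts drift only diffusively, however slowly
the system mixes. Fix the grid shifts, and let $X_0,\dots,X_t$ be the
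chain started from $\pi$. \emph{For any bounded functions
$F_1,\dots,F_t$ that change by at most $r$ in a move, and any $x>0$,}
\begin{equation}
\Pr\Bigl(\sum_{i=1}^t[F_i(X_i)-F_i(X_{i-1})]\ge x\Bigr)
\le e^{-qx^2/4r^2t}.
\label{drift}
\end{equation}
An ordered sweep is not reversible, so we apply the exponential
weighting of Davies, in the discrete form of Hebisch and
Saloff-Coste~\cite{davies}, to one trial at a time.

Let $P$ be the transition kernel of a trial, acting on real functions in
$L^2(\pi)$. It is symmetric, and its spectrum lies in $[2q-1,1]$ because
of the skipped trials. Consequently
\begin{equation}
P^2+\frac{q}{1-q}(1-P)^2\le1 .
\label{lazy}
\end{equation}
Multiply the kernel by $e^{\theta\,\delta F}$ with $\theta>0$. Write the
result as $P_\theta=P+P_s+P_c$, where $P_s$ carries the factor
$\sinh(\theta\,\delta F)$ and $P_c$ the factor
$\cosh(\theta\,\delta F)-1$. With $y=\theta r$, their norms are at most
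$\sinh y$ and $\cosh y-1$. Detailed balance makes $P_s$ antisymmetric,
so $\langle\phi,P_s\phi\rangle=0$. For $\|\phi\|=1$,
\begin{align}
&\|(P+P_s)\phi\|^2\nonumber\\
&\quad=\|P\phi\|^2-2\langle(1-P)\phi,P_s\phi\rangle+\|P_s\phi\|^2
\nonumber\\
&\quad\le\|P\phi\|^2+\frac{q}{1-q}\|(1-P)\phi\|^2
+\frac1q\|P_s\phi\|^2\nonumber\\
&\quad\le1+q^{-1}\sinh^2y\le(\cosh y)^{2/q}\le e^{y^2/q},
\end{align}
where the last line uses Eq.~(\ref{lazy}). It follows that
$\|P_\theta\|\le e^{y^2/2q}+e^{y^2/2}-1\le e^{y^2/q}$. The exponential
moment of the sum in Eq.~(\ref{drift}) is
$\langle1,P_{1,\theta}\cdots P_{t,\theta}1\rangle\le e^{t\theta^2r^2/q}$.
Markov's inequality with $\theta=qx/2r^2t$ gives Eq.~(\ref{drift}).

The windows depend on the trajectory, so we sum over all possibilities.
An expiry is described by its first and last trials, a bin and a sign,
which allows at most $4t^2/\eta$ choices. Given $J$ such descriptions
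with disjoint time intervals, take $F_i$ to be the corresponding
$\pm\nu_k$ on each interval and zero elsewhere. By Eq.~(\ref{expire}),
these expiries can occur only if the sum in Eq.~(\ref{drift}) reaches
$JK_\ell/4$. An initial distribution below $e^\Delta\pi$ multiplies any
probability by at most $e^\Delta$. Therefore
\begin{equation}
\Pr(J_\ell\ge J)\le\exp\Bigl[\Delta+J\ln\frac{4t^2}{\eta}
-\frac{qJ^2K_\ell^2}{64r^2t}\Bigr].
\end{equation}
This is at most $e^{-J}$ once half of the quadratic term exceeds both
$\Delta$ and $J[1+\ln(4t^2/\eta)]$. Summing over $J$ gives
\begin{equation}
\langle J_\ell\rangle=
\tO\bigl(1+t/K_\ell^2+\sqrt{t\Delta}/K_\ell\bigr).
\end{equation}
Since $K_\ell^2\ge\ell^d$, the first two terms are
$\tO(S(L/\ell)^d)$. After substitution in Eq.~(\ref{total}), every term
is largest at $\ell=L$, and Eq.~(\ref{main}) follows. The proof
succeeds because $\ell^d$ moves shift the Fermi level through about
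$\ell^{d/2}$ states at most, and this does not exceed the $\ell^{d-1}$
states that the surface of the cube requires anyway.

More can be gained when the states near the Fermi level are localized,
as is expected in amorphous semiconductors. Fix an interval $I_0$ and a
number $\gamma>0$. Let $I_z$ be $I_0$ widened by $z\gamma$ on each side,
with $I_2\subset[-1,1]$. For an orbital $|i\rangle$, let $H_i$ be the
restriction of $H$ to the cube of radius $R$ cells around it. Let
$\Pi_\lambda$ be the spectral projectors of $H_i$, let $\chi$ project on
the outermost layer of cells of that cube, and define
\begin{equation}
\Gamma_i=\sum_{\lambda\in I_2}\|\chi\Pi_\lambda|i\rangle\| .
\end{equation}

\emph{Suppose that, under $\pi$, the interval
$[\lambda_n,\lambda_{n+1}]$ meets $I_0$ with probability $1-O(N^{-3})$.
Suppose also that $\langle\sum_i\Gamma_i\rangle\le CNe^{-R/\xi}$ for
every grid position and all $R$ with $2R+1<L$, with $C$ and $\xi$
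independent of $N$. Then, at fixed $\beta$, the chain can be generated
exactly at an expected equilibrium cost of $\tO(N)$ per sweep.} For this
statement the matrices $H_i$, whose size will be a power of $\log N$,
are taken to be diagonalized exactly. The second hypothesis is an
eigenfunction correlator bound of the kind that defines Anderson
localization~\cite{aizenman}. It allows a nonzero density of states at
the Fermi level.

We use local clusters with a common chemical potential, as in
Ref.~\cite{yang}, and add a computable error bound. Let $\mu\in I_1$ and
$f(x)=\min(x-\mu,0)$. Let $u_-(x)$, $u_0(x)$ and $u_+(x)$ be the
probabilities that the mean of $R$ independent signs, each of
expectation $x$, lies below, in, or above $I_{3/2}$. These are
polynomials of degree at most $R$, with sum 1. Put
$\delta=e^{-R\gamma^2/8}$. By Hoeffding's inequality, $u_-\le\delta$ for
$x\ge\mu$, $u_+\le\delta$ for $x\le\mu$, and $u_0\le\delta$ outside
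$I_2$. Hence
\begin{equation}
|f-(x-\mu)u_--fu_0|\le2\delta\quad\text{on }[-1,1].
\end{equation}

Because $H$ couples only touching cells, the polynomial $(x-\mu)u_-$ has
the same $i$th diagonal element for $H$ and $H_i$, and
$u_0(H)|i\rangle=u_0(H_i)|i\rangle$. The latter vector is within
$\delta$ of $\sum_{\lambda\in I_2}u_0(\lambda)\Pi_\lambda|i\rangle$. As
$f$ has Lipschitz constant 1,
\begin{align}
\|[f(H)-f(\lambda)]\Pi_\lambda|i\rangle\|
&\le\|(H-\lambda)\Pi_\lambda|i\rangle\|\nonumber\\
&\le\|\chi\Pi_\lambda|i\rangle\| .
\end{align}
With $|f|\le2$, the $i$th diagonal elements of $fu_0$ for $H$ and $H_i$
thus differ by at most $\Gamma_i+4\delta$. The function
$g_{\rm loc}(\mu)=n\mu+\sum_i\langle i|f(H_i)|i\rangle$ therefore obeys
\begin{equation}
|g-g_{\rm loc}|\le\epsilon_{\rm loc}\equiv\sum_i(\Gamma_i+8\delta)
\quad\text{on }I_1 .
\end{equation}

We take $\tilde E_b=\max_{I_0}g_{\rm loc}$, and use it only if
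$\epsilon_{\rm loc}\le\eta$ and
$\max_{I_1}g_{\rm loc}\le\tilde E_b+2\eta$. In that case
$g\le\tilde E_b+3\eta$ on $I_1$, while $g\ge\tilde E_b-\eta$ somewhere
in $I_0$. By concavity, $g$ can rise beyond $I_1$ with slope at most
$4\eta/\gamma$. So $|E_b-\tilde E_b|\le(3+8/\gamma)\eta$, which is below
$\epsilon/2$ for large $N$. If either test fails we diagonalize in full,
so exactness does not depend on the hypotheses.

Both tests pass when $\epsilon_{\rm loc}\le\eta$ and $g$ has a maximizer
in $I_0$. With $R$ a large enough multiple of $\log N$, Markov's
inequality makes failure an event of probability $O(N^{-3})$ under
$\pi$. For trial configurations, note that $|\delta E_b|$ is at most the
trace norm of $\delta H$, and hence at most $r$. We reject at once if
$\delta E_r-r>\zeta$. A trial survives this with probability at most
$e^{2\beta r-\beta\delta E}$. Since proposals are symmetric, surviving
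trial configurations have density at most $e^{2\beta r}\pi$. Failures
thus cost $\tO(1)$ per trial on average. Finally, a move alters $O(R^d)$
of the $H_i$. Storing their eigenvalues and weights
$\langle i|\Pi_\lambda|i\rangle$ in a balanced tree with partial sums,
we can update and maximize the concave, piecewise linear $g_{\rm loc}$
in $\tO(1)$ operations. Rebuilding after a grid shift costs $\tO(N)$.
This proves the statement.

These results concern the cost of the Metropolis chain and leave its
mixing time unchanged. They are asymptotic operation counts with
substantial logarithmic factors. We have not implemented the algorithms,
so the sizes at which they overtake existing codes are unknown, and we
have not verified the localization hypothesis for a particular material.

To summarize, the full diagonalization that makes the scheme of
Ref.~\cite{biswas} exact can be replaced by a hierarchy of compressed
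environments, each accurate over a window of Fermi levels. Detailed
balance keeps the Fermi level inside these windows long enough that an
equilibrium sweep costs $\tO(N^{\omega(d-1)/d})$, for metals and
insulators alike. Localization at the Fermi level reduces this to
$\tO(N)$, with no loss of exactness.

\begin{thebibliography}{99}

\bibitem{biswas} P. Biswas, G. T. Barkema, N. Mousseau, and W. F. van
der Weg, \emph{Efficient tight-binding Monte Carlo structural sampling
of complex materials}, Europhys. Lett. \textbf{56}, 427 (2001).

\bibitem{trunc} N. Furukawa and Y. Motome, J. Phys. Soc. Jpn.
\textbf{73}, 1482 (2004); S. Kumar and P. Majumdar, Eur. Phys. J. B
\textbf{50}, 571 (2006).

\bibitem{weisse} A. Wei{\ss}e, Phys. Rev. Lett. \textbf{102}, 150604
(2009), arXiv:0904.3100.

\bibitem{alvarez} G. Alvarez, P. K. V. V. Nukala, and E. D'Azevedo,
J. Stat. Mech. P08007 (2007).

\bibitem{pexsi} L. Lin, J. Lu, L. Ying, R. Car, and W. E, Commun. Math.
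Sci. \textbf{7}, 755 (2009); L. Lin, M. Chen, C. Yang, and L. He,
arXiv:1202.2159.

\bibitem{squeeze} L. Devroye, \emph{Non-Uniform Random Variate
Generation} (Springer, 1986). For Markov chains see C. Li, S. Sra, and
S. Jegelka, arXiv:1512.01904; L. Winter and A. Nunnenkamp,
arXiv:2603.11189.

\bibitem{nd} A. George, SIAM J. Numer. Anal. \textbf{10}, 345 (1973);
R. J. Lipton, D. J. Rose, and R. E. Tarjan, \emph{ibid.} \textbf{16},
346 (1979).

\bibitem{dbwilson} D. B. Wilson, \emph{Determinant algorithms for random
planar structures}, in Proc. 8th ACM-SIAM Symposium on Discrete
Algorithms (1997).

\bibitem{find} S. Li, S. Ahmed, G. Klimeck, and E. Darve, J. Comput.
Phys. \textbf{227}, 9408 (2008).

\bibitem{amls} J. K. Bennighof and R. B. Lehoucq, SIAM J. Sci. Comput.
\textbf{25}, 2084 (2004).

\bibitem{nrg} K. G. Wilson, Rev. Mod. Phys. \textbf{47}, 773 (1975);
S. Bravyi and D. Gosset, Commun. Math. Phys. \textbf{356}, 451 (2017).

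\bibitem{shells} J. Jiang, N. Ju, O. Parekh, C. Rayudu, and A. Zhao,
arXiv:2610.02167; S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt,
A. Gheorghiu, and Z. Li, arXiv:2610.02130.

\bibitem{kwon} I. Kwon, R. Biswas, C. Z. Wang, K. M. Ho, and C. M.
Soukoulis, Phys. Rev. B \textbf{49}, 7242 (1994).

\bibitem{anderson} Moves confined to randomly shifted cells are used by
J. A. Anderson \emph{et al.}, J. Comput. Phys. \textbf{254}, 27 (2013).

\bibitem{alman} J. Alman \emph{et al.}, arXiv:2404.16349.

\bibitem{solver} A. Sobczyk, arXiv:2410.21550, shows that a Hermitian
$D\times D$ matrix of norm at most 1 can be diagonalized
deterministically in
$O(D^\omega\log D+D^2\,\mathrm{polylog}(D/\tau'))$ real operations, with
backward error at most $\tau'$ and an eigenvector matrix within $\tau'$
of a unitary one. Taking $\tau'$ smaller than $\tau$ by a power of $M$
and orthonormalizing these vectors gives the form used here. QR
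factorization has the same exponent as multiplication: J. Demmel,
I. Dumitriu, and O. Holtz, Numer. Math. \textbf{108}, 59 (2007).

\bibitem{davies} E. B. Davies, Am. J. Math. \textbf{109}, 319 (1987);
W. Hebisch and L. Saloff-Coste, Ann. Probab. \textbf{21}, 673 (1993).

\bibitem{aizenman} M. Aizenman, Rev. Math. Phys. \textbf{6}, 1163
(1994).

\bibitem{yang} W. Yang, Phys. Rev. Lett. \textbf{66}, 1438 (1991).

\end{thebibliography}
\end{document}
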